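# A duality proof of nonuniqueness for the transport equation at critical space regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheskidov and Luo proved by convex integration that, for $d\ge3$, $p>1$ and $\frac1p+\frac1q>1$, the transport equation with a divergence-free velocity in $L^1_tW^{1,q}\cap L^\infty_tL^{p'}$ can have nonunique solutions in $L^1_tL^p$, close to any given smooth density of constant mean. We give a short proof without convex integration. We write down an explicit vector field for which the material derivative of a function controls its Lipschitz constant, and the solutions then come from the Hahn–Banach theorem. The argument covers all $d\ge 2$ and all finite $p,q\ge1$.

## 1. Introduction

A scalar density $\rho$ carried by an incompressible flow $u$ on the torus $\mathbb T^d$ obeys

$$
\partial_t\rho+u\cdot\nabla\rho=0,\qquad \operatorname{div}u=0,\qquad \rho|_{t=0}=\rho_0. \tag{1.1}
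$$

If $\rho$ and $\rho u$ are integrable, we call $\rho$ a weak solution when

$$
\int_0^T\!\!\int_{\mathbb T^d}\rho\,(\partial_t\phi+u\cdot\nabla\phi)\,dx\,dt=-\int_{\mathbb T^d}\rho_0\,\phi(0)\,dx
\qquad\text{for all }\phi\in C_c^\infty([0,T)\times\mathbb T^d). \tag{1.2}
$$

The classical uniqueness result for Sobolev velocities is the following.

**Theorem 1.1** (DiPerna–Lions [11]). *If $u\in L^1_tW^{1,q}$ is divergence-free and $\frac1p+\frac1q\le1$, then each $\rho_0\in L^p$ gives rise to exactly one weak solution in $L^\infty_tL^p$.*

In the complementary range of exponents, uniqueness fails once the density is only required to be integrable in time.

**Theorem 1.2** (Cheskidov–Luo [7]). *Let $d\ge3$ and $p,q\in[1,\infty]$, with $p>1$ and $\frac1p+\frac1q>1$. For some divergence-free $u\in L^1_tW^{1,q}\cap L^\infty_tL^{p'}$, problem (1.1) with $\rho_0=0$ has a nonzero weak solution $\rho\in L^1_tL^p$. This solution vanishes near $t=0$, so it takes its datum classically.*

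Our purpose is to derive this theorem, and the approximation theorem behind it, from one elementary inequality.

### 1.1. Background and main results

Nonuniqueness for divergence-free Sobolev fields is known in the following classes, among others.

1. Modena and Székelyhidi [15]: $\rho\in C_tL^p$ and $u\in C_tW^{1,q}$, for $\frac1p+\frac1q>1+\frac1{d-1}$ and $d\ge3$. Modena and Sattig [14] lowered the threshold to $1+\frac1d$ for $d\geq2$, and Bruè, Colombo and De Lellis [4] obtained positive densities in that range.
2. Bruè, Colombo and Kumar [5]: nonnegative $\rho\in C_tL^p$ and $u\in C_tW^{1,q}$, for $\frac{d-1}{dp}+\frac1q>1$.
3. Cheskidov and Luo [7]: the class of Theorem 1.2.
4. Cheskidov and Luo [8]: $\rho\in L^s_tC^k$ and $u\in L^1_tW^{1,q}$, for all finite $s,k,q$ and $d\ge2$.

The construction in [5] is self-similar, and the others use convex integration. Recently Colombo and Sorella [9] and Huysmans [13] proved uniqueness in $L^\infty_tL^p$ for $u\in L^1_tW^{1,q}$ whenever $\frac{d-1}{dp}+\frac1q\le1$ and $(p,q)\ne(1,d)$. Thus $L^1_tL^p$ cannot be replaced by $L^\infty_tL^p$ throughout the range of Theorem 1.2.

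We prove the main theorem of [7] in the following form.

**Theorem 1.3.** *Let $d\ge2$, $1\le p<\infty$ and $\varepsilon>0$. Suppose that $\tilde\rho\in C^\infty([0,T]\times\mathbb T^d)$ has spatial mean independent of time. Then there are a divergence-free vector field $u$ and a density $\rho$ with these properties.*

1. *$u\in L^1_tW^{1,q}\cap L^\infty_tL^{p'}$ for every $1\le q<\infty$, and $\rho\in L^1_tL^p$.*
2. *$\rho$ is a weak solution of (1.1) with $\rho_0=\tilde\rho(0)$.*
3. *$\|\rho-\tilde\rho\|_{L^1_tL^p}\le\varepsilon$.*
4. *$t\mapsto\rho(t)$ is continuous from $[0,T]$ to $\mathcal D'(\mathbb T^d)$, and $\rho(t)=\tilde\rho(t)$ at $t=0$ and $t=T$.*
5. *$\operatorname{supp}_t\rho\cup\operatorname{supp}_tu\subset\operatorname{supp}_t\tilde\rho$.*

The conditions $p>1$ and $\frac1p+\frac1q>1$ force both exponents to be finite. Hence Theorem 1.3 contains [7, Theorem 1.4], which also assumes that $d\geq 3$ and that $\tilde\rho$ is periodic in time.

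*Proof of Theorem 1.2.* Choose a nonzero smooth $\tilde\rho$ with zero spatial mean and temporal support in $(0,T)$. Apply Theorem 1.3 with $\varepsilon<\|\tilde\rho\|_{L^1_tL^p}$. Then $\rho\ne0$ by (3), and $\rho$ vanishes near $t=0$ by (5). ∎

**Remark 1.4.**

1. As in [7], property (4) refers to the continuous representative of $\rho$, which may be only a distribution at a null set of times.
2. Nonuniqueness for $d=2$ and for all finite $q$ is already in [8], with much smoother densities than ours. The theorem there does not include the bound $u\in L^\infty_tL^{p'}$, and it concerns mean-zero $\tilde\rho$ with temporal support in $(0,T)$.

### 1.2. The defect equation and duality

For a fixed $u$, the correction $\theta=\rho-\tilde\rho$ has to solve a linear equation

$$
\partial_t\theta+\operatorname{div}(\theta u+R)=0,
$$

where $R\in L^1_{t,x}$ is the defect of $\tilde\rho$, and $\theta$ has to vanish at both ends of the time interval. We choose $u$ so that this problem is solvable for *every* $R$. By duality, it suffices to prove

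$$
M\|\nabla\varphi\|_{L^\infty_{t,x}}\le 2\,\|\partial_t\varphi+u\cdot\nabla\varphi\|_{L^\infty_tL^{p'}} \tag{1.3}
$$

for all $\varphi$ with $\nabla\varphi\in L^\infty_{t,x}$ and $\partial_t\varphi\in L^\infty_tL^{p'}$. A large constant $M$ makes $\theta$ small.

The field $u$ consists of short bursts. In each burst, the fluid in a thin box slides along the axis of the box by many times its width, while a parallel box next to it stays at rest. A Lipschitz function has almost the same mean on the two boxes, both before and after the burst. Its slope along the axis must therefore be accounted for by its material derivative. Placing bursts at all rational times and along all short rational segments gives (1.3). Their cost in $L^1_tW^{1,q}$ is summable because the boxes have small volume.

### 1.3. Comparison with earlier proofs

The closest proofs are those of [7] and of its streamlined successor [8]. Both construct a sequence of approximate solutions. Each step requires fast oscillations in space and time, a temporal corrector, antidivergence estimates, an improved Hölder inequality, and a balance among several frequency parameters. None of these is needed here. There is one estimate, Lemma 6.1, and the only successive approximation is the geometric series in Lemma 2.1. In exchange, the density is not given by a formula.

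Several ingredients are borrowed. The defect equation comes from [15], and our building blocks are localized versions of the Mikado objects of [10, 15]. Concentration in time is the key idea of [7], and velocity perturbations that do not depend on the defect appear in [8]. The comparison of a moving box with a resting one is related to the forward–backward curves of Caravenna and Crippa [6]. Solving a divergence equation through its adjoint is classical; see [3], and [2] for a recent instance involving Lipschitz functions. The quotient of $L^1$ by divergence-free fields is a known predual of the Lipschitz functions [12]. To our knowledge, the reduction of nonuniqueness to (1.3) is new.

### 1.4. Organization of the paper

- Section 2 contains two standard lemmas, with their proofs.
- Section 3 states the main proposition and deduces Theorem 1.3 from it.
- Sections 4 and 5 define the vector field.
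- Sections 6 and 7 prove (1.3) and the main proposition.

## 2. Preliminaries

### 2.1. Notations

Fix $d\ge2$ and $1\le p<\infty$, and let $p'$ be the conjugate exponent. Functions on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ are identified with periodic functions on $\mathbb R^d$, and $\|\cdot\|_r$ is the norm of $L^r(\mathbb T^d)$. The operators $\nabla$, $\operatorname{div}$ and $\Delta$ act in space, and $\Delta^{-1}$ is the inverse of $\Delta$ on mean-zero distributions. The letter $C$ denotes constants depending only on $d$.

From now on, $G\subset\mathbb R$ is a nonempty bounded open set of times. Functions on $G\times\mathbb T^d$ are extended by zero when regarded on $\mathbb R\times\mathbb T^d$. The spaces $L^s_tL^r$ consist of jointly measurable functions with finite mixed norm. The dual of $L^1_tL^p$ is $L^\infty_tL^{p'}$ [1].

### 2.2. Surjectivity from the adjoint

The first lemma is a part of Banach's closed range theorem; see [16, Theorem 4.13].

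**Lemma 2.1.** *Let $A:X\to Y$ be a bounded linear map between real Banach spaces. Suppose that $\|y^*\|\le K\|A^*y^*\|$ for all $y^*\in Y^*$. Then each $y\in Y$ equals $Ax$ for some $x$ with $\|x\|\le2K\|y\|$.*

*Proof.* Let $y\neq 0$. If $y$ were outside the closure of the convex set $\{Ax:\|x\|\le K\|y\|\}$, the Hahn–Banach theorem would give $y^*$ with

$$
\langle y^*,y\rangle>K\|y\|\,\|A^*y^*\|\ge\|y\|\,\|y^*\|,
$$

which is impossible. So there is $x_0$ with $\|x_0\|\le K\|y\|$ and $\|y-Ax_0\|\le\frac12\|y\|$. Repeat with the remainder $y-Ax_0$, and sum the resulting geometric series. ∎

### 2.3. Space-time gradients

The second lemma is a case of de Rham's theorem.

**Lemma 2.2.** *Let $g_0\in L^\infty(G;L^1)$ and $g\in L^\infty(G\times\mathbb T^d;\mathbb R^d)$. Suppose that $\iint (g_0S+g\cdot F)=0$ for all smooth pairs $(S,F)$ that are compactly supported in $G\times\mathbb T^d$ and satisfy $\partial_tS+\operatorname{div}F=0$. Then $(g_0,g)=(\partial_t\varphi,\nabla\varphi)$ on $G\times\mathbb T^d$ for some integrable function $\varphi$.*

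*Proof.* Put $\psi=\Delta^{-1}\operatorname{div}g\in L^\infty_tH^1$, and let $V\in C_c^\infty(G\times\mathbb T^d;\mathbb R^d)$ be arbitrary. Testing with $(0,\,V-\nabla\Delta^{-1}\operatorname{div}V)$ gives $g=\nabla\psi$, since $\nabla\Delta^{-1}\operatorname{div}$ is symmetric on $L^2$. Testing with $(\operatorname{div}V,\,-\partial_tV)$ gives $\nabla g_0=\partial_tg$.

Thus $g_0-\partial_t\psi$ does not depend on $x$. As $\psi$ has zero spatial mean, this difference is the bounded function $m(t)=\int g_0(t,x)\,dx$. Take $\varphi=\psi+\int_0^tm(s)\,ds$. ∎

## 3. The main proposition and proof of Theorem 1.3

### 3.1. Solvability of the defect equation

**Proposition 3.1.** *For every $M\ge1$ there is a divergence-free vector field $u$ on $G\times\mathbb T^d$ with the following properties.*

1. *$u\in L^1_tW^{1,q}\cap L^\infty_tL^{p'}$ for all $1\le q<\infty$, and $\|u\|_{L^1_{t,x}}\le C$.*
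2. *For every $R\in L^1(G\times\mathbb T^d;\mathbb R^d)$ there is $\theta\in L^1(G;L^p)$ such that*

$$
\partial_t\theta+\operatorname{div}(\theta u+R)=0\quad\text{in }\mathcal D'(\mathbb R\times\mathbb T^d),
\qquad \|\theta\|_{L^1_tL^p}\le\frac CM\|R\|_{L^1_{t,x}}. \tag{3.1}
$$

The equation in (3.1) holds on the whole time axis, for the extensions by zero. It therefore includes the vanishing of the initial and final data.

### 3.2. Proof of Theorem 1.3

We may assume $\tilde\rho\not\equiv0$. Let $G\subset(0,T)$ be the interior of $\operatorname{supp}_t\tilde\rho$, and take $u$ from Proposition 3.1. On $(0,T)\times\mathbb T^d$ define

$$
R=\nabla\Delta^{-1}\partial_t\tilde\rho+\tilde\rho\,u .
$$

The times in $(0,T)$ at which $\partial_t\tilde\rho(t)\not\equiv0$ form an open subset of $\operatorname{supp}_t\tilde\rho$. Hence $R$ vanishes for $t\notin G$. Since $\|u\|_{L^1_{t,x}}\le C$, the norm $\|R\|_{L^1_{t,x}}$ is bounded independently of $M$. For large $M$, the solution $\theta$ of (3.1) thus satisfies $\|\theta\|_{L^1_tL^p}\le\varepsilon$. Set $\rho=\tilde\rho+\theta$. Properties (1) and (3) hold.

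Let $\phi$ be as in (1.2), extended smoothly to $\mathbb R\times\mathbb T^d$ with compact support. We use (3.1) and the fact that $\partial_t\tilde\rho$ has zero mean. With integrals over $(0,T)\times\mathbb T^d$,

$$
\begin{aligned}
\iint\theta\,(\partial_t\phi+u\cdot\nabla\phi)
&=-\iint R\cdot\nabla\phi
=\iint(\phi\,\partial_t\tilde\rho-\tilde\rho\,u\cdot\nabla\phi)\\
&=-\int_{\mathbb T^d}\tilde\rho(0)\phi(0)-\iint\tilde\rho\,(\partial_t\phi+u\cdot\nabla\phi).
\end{aligned}
$$

This is (2).

Finally, $\theta u+R$ is integrable and $\theta$ vanishes for $t<0$, so (3.1) gives

$$
\theta(t)=-\operatorname{div}\int_0^t(\theta u+R)(s)\,ds\qquad\text{for a.e. }t\in\mathbb R.
$$

The right side is continuous in $t$ with values in $\mathcal D'(\mathbb T^d)$, and we take it as the representative of $\theta$. It vanishes almost everywhere on the open set $\mathbb R\setminus\overline G$. By continuity it vanishes on the closure of that set, which contains $0$ and $T$. This proves (4). It also proves (5), because $u=0$ outside $G$. ∎

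## 4. Stationary densities and fields in thin boxes

**Lemma 4.1.** *Let $a,b\in\mathbb R^d$ satisfy $0<|b-a|\le\frac1{4d}$, and let $0<h\le\frac12|b-a|$. There are a bounded function $\Phi$ on $\mathbb T^d$, a smooth divergence-free field $W$ on $\mathbb T^d$, and a number $0<\omega\le h$ such that*

$$
\|\Phi\|_p\le2,\qquad\|W\|_{p'}\le C,\qquad\omega\|W\|_{W^{1,q}}\le Ch^{1/q}\quad(1\le q<\infty). \tag{4.1}
$$

*Moreover, every Lipschitz function $\psi$ on $\mathbb T^d$ satisfies*

$$
\Big|\int_{\mathbb T^d}\Phi\,\psi\,dx\Big|\le3\omega\|\nabla\psi\|_\infty, \tag{4.2}
$$

$$
\int_{\mathbb T^d}\Phi\,W\cdot\nabla\psi\,dx=\frac1{|\Sigma|}\int_\Sigma\frac{\psi(b+z)-\psi(a+z)}{|b-a|}\,dz, \tag{4.3}
$$

*where $\Sigma$ is a $(d-1)$-dimensional cube of side $2h$ centered at the origin.*

*Proof.* Put $\ell=\frac12|b-a|$. Use coordinates $y$ centered at $\frac12(a+b)$, in an orthonormal basis $e_1,\dots,e_d$ with $e_1=(b-a)/|b-a|$. Consider the two boxes

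$$
B=[-\ell,\ell]\times[-h,h]^{d-1},\qquad B'=B+3he_2,
$$

and note that $|B|\le h\le1$. Fix once and for all $\zeta\in C_c^\infty((-2,2))$ with $\zeta=1$ on $[-1,1]$, and set

$$
H(y)=y_2\,\zeta(y_1/\ell)\prod_{j=2}^d\zeta(y_j/h),\qquad v=(\partial_2H)\,e_1-(\partial_1H)\,e_2 .
$$

The field $v$ is divergence-free and supported in $2B$. It equals $e_1$ on $B$ and $0$ on $B'$. Since $h\le\ell$, we have $|v|\le C$ and $|\nabla v|\le C/h$. Both $2B$ and $B'$ lie in the ball $|y|\le4\ell\sqrt d$, whose radius is less than $\frac12$, so we may regard them as subsets of $\mathbb T^d$.

Define

$$
\Phi=|B|^{-1/p}(\mathbf 1_B-\mathbf 1_{B'}),\qquad W=|B|^{-1/p'}v,\qquad\omega=h|B|^{1/p'}.
$$

The first two bounds in (4.1) are immediate. The third follows from

$$
\omega\|W\|_{W^{1,q}}=h\|v\|_{W^{1,q}}\le C|B|^{1/q}\le Ch^{1/q}.
$$

Next,

$$
\int\Phi\,\psi=|B|^{-1/p}\int_B\big(\psi(y)-\psi(y+3he_2)\big)\,dy,
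$$

which gives (4.2). Finally, $\Phi W=|B|^{-1}\mathbf 1_B\,e_1$. Integrating $\partial_1\psi$ along the segments of $B$ parallel to $e_1$ gives (4.3), with $\Sigma=\{\sum_{j\ge2}z_je_j:|z_j|\le h\}$. ∎

The number $\omega$ is the time that the flow of $W$ takes to move the fluid in $B$ a distance $h$.

## 5. Temporal intermittency and the vector field

Fix $M\ge1$. Call $(t,a,b)$ a *rational triple* if $t\in G\cap\mathbb Q$, $a,b\in\mathbb Q^d$ and $0<|b-a|\le\frac1{4d}$. Let $(t_n,a_n,b_n)_{n\ge1}$ be a sequence of rational triples in which each one occurs infinitely often.

For a width $h_n\le\frac12|b_n-a_n|$, let $\Phi_n,W_n,\omega_n,\Sigma_n$ be given by Lemma 4.1 for $a_n,b_n,h_n$, and put

$$
\tau_n=\frac{n\,\omega_n}M,\qquad I_n=[t_n,t_n+\tau_n].
$$

Since $0<\tau_n\le nh_n$, we can choose the widths one after another so small that

$$
h_n\le2^{-n},\qquad I_n\subset G,\qquad \tau_n\le\frac{\tau_{n-1}}{n}\quad(n\ge2).
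$$

Where intervals overlap, we give priority to the one with the larger index. That is, we set $E_n=I_n\setminus\bigcup_{m>n}I_m$. These sets are pairwise disjoint, and

$$
|I_n\setminus E_n|\le\sum_{m>n}\tau_m\le\tau_n\sum_{j\ge1}(n+1)^{-j}=\frac{\tau_n}n. \tag{5.1}
$$

The vector field is

$$
u(t,x)=M\sum_{n\ge1}\mathbf 1_{E_n}(t)\,W_n(x). \tag{5.2}
$$

It is divergence-free and vanishes for $t\notin G$. At most one term is active at any time, so (4.1) gives

$$
\|u\|_{L^\infty_tL^{p'}}\le CM,\qquad
\|u\|_{L^1_tW^{1,q}}\le\sum_{n\ge1}n\,\omega_n\|W_n\|_{W^{1,q}}\le C\sum_{n\ge1}n\,2^{-n/q}<\infty. \tag{5.3}
$$

Taking $q=1$ shows that $\|u\|_{L^1_{t,x}}\le C$. This proves part (1) of Proposition 3.1.

## 6. Proof of Proposition 3.1: the gradient estimate

**Lemma 6.1.** *Let $u$ be given by (5.2). Let $\varphi$ be integrable on $G\times\mathbb T^d$, with $\partial_t\varphi\in L^\infty_tL^{p'}$ and $\nabla\varphi\in L^\infty_{t,x}$. Then $f=\partial_t\varphi+u\cdot\nabla\varphi$ satisfies*

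$$
M\|\nabla\varphi\|_{L^\infty_{t,x}}\le2\|f\|_{L^\infty_tL^{p'}}.
$$

*Proof.* Write $\Lambda=\|\nabla\varphi\|_{L^\infty_{t,x}}$. After a change on a null set, $t\mapsto\varphi(t)$ is locally Lipschitz from $G$ to $L^1(\mathbb T^d)$, and $\varphi(t)$ is $\Lambda$-Lipschitz for almost every $t$. By the Arzelà–Ascoli theorem, a sequence of $\Lambda$-Lipschitz functions that converges in $L^1$ converges uniformly. Hence we may assume that $\varphi$ is continuous on $G\times\mathbb T^d$ and that $\varphi(t)$ is $\Lambda$-Lipschitz for every $t\in G$.

Multiply the identity

$$
MW_n\cdot\nabla\varphi=f-\partial_t\varphi+(MW_n-u)\cdot\nabla\varphi
$$

by $\Phi_n$, integrate over $\mathbb T^d$, and average over $I_n$. Since $u=MW_n$ on $E_n$, this gives

$$
\begin{aligned}
\frac M{\tau_n}\int_{I_n}\!\int\Phi_nW_n\cdot\nabla\varphi
={}&\frac1{\tau_n}\int_{I_n}\!\int\Phi_nf
-\frac1{\tau_n}\int\Phi_n\big(\varphi(t_n+\tau_n)-\varphi(t_n)\big)\\
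&+\frac1{\tau_n}\int_{I_n\setminus E_n}\!\int\Phi_n(MW_n-u)\cdot\nabla\varphi .
\end{aligned} \tag{6.1}
$$

We bound the absolute values of the three terms on the right.

- The first is at most $2\|f\|_{L^\infty_tL^{p'}}$, by Hölder's inequality and (4.1).
- The second is at most $6\omega_n\Lambda/\tau_n=6M\Lambda/n$, by (4.2).
- The third is at most $CM\Lambda/n$, by Hölder's inequality, (4.1), (5.1) and (5.3).

Now fix a rational triple $(t,a,b)$, and let $n\to\infty$ through the indices at which it occurs. By (4.3), the left side of (6.1) is $M$ times the average of

$$
\frac{\varphi(s,b+z)-\varphi(s,a+z)}{|b-a|}\qquad\text{over }(s,z)\in I_n\times\Sigma_n.
$$

These sets shrink to the point $(t,0)$, and $\varphi$ is continuous. In the limit,

$$
M\,\frac{|\varphi(t,b)-\varphi(t,a)|}{|b-a|}\le2\|f\|_{L^\infty_tL^{p'}}.
$$

By continuity, this holds for all $t\in G$ and all $a,b$ with $0<|b-a|<\frac1{4d}$. Therefore $M\Lambda\le2\|f\|_{L^\infty_tL^{p'}}$. ∎

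## 7. Proof of Proposition 3.1: solving the defect equation

Consider the Banach spaces

$$
X=L^1(G;L^p),\qquad Z=X\times L^1(G\times\mathbb T^d;\mathbb R^d),\qquad
\|(S,F)\|_Z=\|S\|_X+\frac1M\|F\|_{L^1_{t,x}}.
$$

Let $N\subset Z$ be the closed subspace of pairs whose extensions by zero satisfy $\partial_tS+\operatorname{div}F=0$ in $\mathcal D'(\mathbb R\times\mathbb T^d)$. Define

$$
A:X\to Y=Z/N,\qquad A\theta=(\theta,\theta u)+N.
$$

This map is bounded, by Hölder's inequality and (5.3).

The dual $Y^*$ is isometric to the annihilator of $N$ in $Z^*$. Its elements are thus the pairs $y^*=(g_0,g)\in L^\infty_tL^{p'}\times L^\infty_{t,x}$ that vanish on $N$, and

$$
\|y^*\|=\max\big\{\|g_0\|_{L^\infty_tL^{p'}},\ M\|g\|_{L^\infty_{t,x}}\big\},\qquad A^*y^*=g_0+u\cdot g .
$$

By Lemma 2.2, any such pair has the form $(\partial_t\varphi,\nabla\varphi)$. Lemma 6.1 then gives

$$
M\|g\|_{L^\infty_{t,x}}\le2\|A^*y^*\|.
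$$

Combining this with (5.3), we also get

$$
\|g_0\|_{L^\infty_tL^{p'}}\le\|A^*y^*\|+\|u\|_{L^\infty_tL^{p'}}\|g\|_{L^\infty_{t,x}}\le C\|A^*y^*\|.
$$

Hence $\|y^*\|\le C\|A^*y^*\|$, and Lemma 2.1 applies.

Given $R$, take $y=(0,-R)+N$, so that $\|y\|\le M^{-1}\|R\|_{L^1_{t,x}}$. We obtain $\theta\in X$ with $A\theta=y$ and $\|\theta\|_X\le CM^{-1}\|R\|_{L^1_{t,x}}$. The identity $A\theta=y$ says that $(\theta,\theta u+R)\in N$, which is the equation in (3.1). This proves Proposition 3.1, and with it Theorem 1.3. ∎
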